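\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tP}{\widetilde{\Pi}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Gal{{\rm Gal}}
\def\As{{\rm As}}
\def\AI{{\rm AI}}
\def\Ind{{\rm Ind}}
\def\Tr{{\rm Tr}}
\def\Ps{{\rm Ps}}
\def\Sp{{\rm Sp}}

\begin{document}

\title[The local-global question for $\SL(n)$]
{The local-global question for Galois periods on $\SL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F70; Secondary 22E55}

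\begin{abstract}
Let $E/F$ be any quadratic extension of number fields. We prove that the local-global principle for $\SL_n(\A_F)$-periods inside distinguished cuspidal $L$-packets of $\SL_n(\A_E)$ holds if and only if $n$ is odd or $n=2$, and we determine which obstruction groups occur. For $n=2$ we also list all the locally distinguished cuspidal representations which are not globally distinguished.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields, with Galois involution $\sigma$ and quadratic character $\omega=\omega_{E/F}$. The Galois period of a cusp form $\phi$ on $\SL_n(\A_E)$ is
$${\mathcal P}(\phi)=\int_{\SL_n(F)\backslash \SL_n(\A_F)}\phi(h)\,dh.$$
A cuspidal representation $\Pi$ of $\SL_n(\A_E)$ is \emph{globally distinguished} if ${\mathcal P}$ is nonzero on some copy of $\Pi$ in the space of cusp forms.

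Write $\Pi=\otimes_v\Pi_v$, where $v$ runs over the places of $F$, and $\Pi_v$ is a representation of $\SL_n(E_v)$ with $E_v=E\otimes_FF_v$. We call $\Pi$ \emph{locally distinguished} if every $\Pi_v$ carries a nonzero $\SL_n(F_v)$-invariant linear form. Global distinction implies local distinction. Anandavardhanan and Prasad \cite{AP13} divide the converse into two steps.

\vspace{3mm}

{\bf Question 1:} If a cuspidal representation is locally distinguished, does its $L$-packet have a globally distinguished member?

\vspace{3mm}

{\bf Question 2:} If an $L$-packet has a globally distinguished member, are all of its locally distinguished automorphic members globally distinguished?

\vspace{3mm}

We begin with Question 1 for $n=2$. A counterexample for $E=\mathbb{Q}(i)$ is given in \cite[Theorem 8.2]{AP06}. By \cite[Theorem 1.1]{AP13}, the answer is positive for non-CM representations. It is also positive for CM representations which are square integrable at a non-split place and satisfy a further condition on their CM fields. Our first theorem removes all these hypotheses by listing the exceptions.

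Consider pairs $(K,\xi)$, where $K\neq E$ is a quadratic extension of $F$, and $\xi$ is a Gr\"ossencharacter of $K$ with
$$\xi|_{\A_F^\times}=\omega_{E/F}.$$
Put $M=KE$, and let $\delta$ generate $\Gal(M/E)$. The character $\xi\circ N_{M/K}$ is trivial on $\A_E^\times$, so it equals $\mu/\mu^\delta$ for a Gr\"ossencharacter $\mu$ of $M$. The automorphic induction $\AI_M^E(\mu)$ is cuspidal, and is determined by $\xi$ up to a twist. It therefore defines an $L$-packet of $\SL_2(\A_E)$, which we call the packet \emph{attached to} $(K,\xi)$.

\begin{theorem}\label{thmA}
Let $\Pi$ be a locally distinguished cuspidal representation of $\SL_2(\A_E)$. Its $L$-packet has no globally distinguished member if and only if it is attached to a pair $(K,\xi)$ with $\xi^2\neq1$.

The packet attached to a pair $(K,\xi)$ contains a locally distinguished cuspidal representation if and only if $\xi_v^2=1$ at every place $v$ of $F$ which splits neither in $E$ nor in $K$.
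\end{theorem}

The last condition is automatic at the finite places where $E$, $K$ and $\xi$ are unramified. The theorem tells us exactly when a square integrable component at a non-split place is enough by itself.

\begin{cor}\label{corA}
Let $v_0$ be a finite place of $F$ which does not split in $E$. The following are equivalent.
\begin{enumerate}[(i)]
\item Question 1 has a positive answer for every cuspidal representation of $\SL_2(\A_E)$ which is square integrable at $v_0$.
\item The residue characteristic of $v_0$ is odd and $\omega_{v_0}(-1)=1$.
\end{enumerate}
\end{cor}

We turn to Question 2, which is our main concern. It has a positive answer for $n=2$ by \cite[Theorem 1.2]{AP13}. Anandavardhanan and Matringe raised it for general $n$ in \cite[Remark 5]{AM19}. In \cite[Theorem 1.3]{AM23} they answered it positively when $n$ is odd and $E/F$ splits at the archimedean places. We settle it for all $n$ and all $E/F$.

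Let $\tP$ be a cuspidal representation of $\GL_n(\A_E)$ containing $\Pi$. Let $Z_v$ be the group of characters $\beta_v$ of $E_v^\times$ with $\tP_v\otimes\beta_v\cong\tP_v$, and put
\begin{align*}
Z_\Pi&=\{\beta:\A_E^\times/E^\times\to\C^\times \mid \tP\otimes\beta\cong\tP\},\\
R_\Pi&=\{\chi:\A_F^\times/F^\times\to\C^\times \mid \text{every $\chi_v$ extends to an element of $Z_v$}\}.
\end{align*}
These are finite groups which depend only on the $L$-packet. Restriction to $\A_F^\times$ maps $Z_\Pi$ into $R_\Pi$, and we define
$$\B(\Pi)={\rm coker}\,(Z_\Pi\longrightarrow R_\Pi).$$

\begin{theorem}\label{thmB}
Let $E/F$ be any quadratic extension of number fields.
\begin{enumerate}[(i)]
\item Let $\Pi$ be a globally distinguished cuspidal representation of $\SL_n(\A_E)$. The $\GL_n(F)$-conjugacy classes of locally distinguished automorphic members of its $L$-packet are in bijection with the characters of $\B(\Pi)$. The globally distinguished members form the class corresponding to the trivial character.
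\item For such $\Pi$, we have $\B(\Pi)\cong(\Z/2)^k$, where $2^k$ divides $n$. If $n=2$, then $k=0$.
\item Conversely, let $n>2$, and let $k\geq1$ be such that $2^k$ divides $n$. Then there is a globally distinguished cuspidal representation $\Pi$ of $\SL_n(\A_E)$ with $\B(\Pi)\cong(\Z/2)^k$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{corB}
Question 2 has a positive answer for all cuspidal $L$-packets of $\SL_n(\A_E)$ if and only if $n$ is odd or $n=2$.
\end{cor}

Part (i) follows from the duality argument of \cite{AP13} and the results on Whittaker models in \cite{AP18,AM23}. The new points are the bound in (ii) and its sharpness. The bound is proved by following the poles of twisted Asai $L$-functions up a tower of quadratic extensions. The examples come from finite groups constructed with the map $u\mapsto u^3$ on the field with $2^k$ elements. The theorem of Anandavardhanan and Matringe also covers residual representations, and we extend Theorem \ref{thmB} to these in Section \ref{residual}.

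Our last theorem concerns Question 1 for general $n$.

\begin{theorem}\label{thmC}
Let $E/F$ be any quadratic extension of number fields, and let $n\geq2$.
\begin{enumerate}[(i)]
\item Let $\Pi$ be a locally distinguished cuspidal representation of $\SL_n(\A_E)$ which has odd multiplicity in the space of cusp forms. If $n$ is odd, or if $\Pi$ is the Steinberg representation at some finite place of $E$, then $\Pi$ is globally distinguished.
\item There is a locally distinguished cuspidal representation of $\SL_n(\A_E)$ whose $L$-packet has no globally distinguished member.
\end{enumerate}
\end{theorem}

For odd $n$, examples as in (ii) were found in \cite{AM23}. The idea of producing examples on $\SL_n$ from finite groups through Shafarevich's theorem is due to Blasius \cite{Bla94}, and was applied to distinction in \cite{AM23}.

\section{$L$-packets and periods for $\GL_n$ versus $\SL_n$}

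This section collects known results in the form in which we use them. Automorphic representations and Gr\"ossencharacters are taken to be unitary. At archimedean places we use smooth vectors and continuous linear forms. For an extension $K/F$ of local or global fields and a character $\chi$ of $F$, we write $\chi_K=\chi\circ N_{K/F}$. For a character $\mu$ of $K$, we write $\mu|_F$ for its restriction. Recall that if $K/F$ is cyclic, the Galois invariant characters of $K$ are those of the form $\chi_K$.

We use cyclic automorphic induction \cite{AC89,Hen12}, which is compatible with induction of parameters at every place. A cuspidal representation with a self-twist $\alpha$ is induced from a cuspidal representation over the cyclic extension defined by $\alpha$, unique up to Galois conjugation.

Let $\pi$ be a cuspidal representation of $\GL_n(\A_E)$, and $\chi$ a Gr\"ossencharacter of $F$. The partial Asai $L$-function has the following properties.
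\begin{enumerate}
\item[(A1)] $L^S(s,\pi,\As\otimes\chi)$ is meromorphic and has no zero at $s=1$ \cite[Theorem 5.1]{Sha81}. It has a pole there if and only if $\pi$ has a nonzero $\GL_n(\A_F)$-period against $\chi\circ\det$ \cite{Fli88,FZ95}.
\item[(A2)] $L^S(s,\pi,\As\otimes\chi)L^S(s,\pi,\As\otimes\chi\omega)=L^S(s,\pi\times\pi^\sigma\otimes\chi_E)$. This product has a simple pole at $s=1$ if $\pi^\sigma\otimes\chi_E\cong\pi^\vee$, and no pole there otherwise \cite{JS81}.
\end{enumerate}
Let $X_{E/F}(\pi)$ be the set of $\chi$ for which $L^S(s,\pi,\As\otimes\chi)$ has a pole at $s=1$. It follows that
\begin{equation}\label{dichotomy}
\#\big(\{\chi,\chi\omega\}\cap X_{E/F}(\pi)\big)=
\begin{cases}1&\text{if }\pi^\sigma\otimes\chi_E\cong\pi^\vee,\\0&\text{otherwise.}\end{cases}
\end{equation}

We say that $\tP$ \emph{contains} $\Pi$ if $\Pi_v$ occurs in $\tP_v$ for every $v$. The $\Pi$-isotypic space of cusp forms lies in the span of the restrictions of forms from the cuspidal representations $\tP$ containing $\Pi$. The multiplicity of $\Pi$ is the number of these $\tP$ up to twists by Gr\"ossencharacters. For both facts see \cite[Chapter 4 and Theorem 1.6]{HS12}.

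\begin{prop}\label{packet}
For a cuspidal representation $\Pi$ of $\SL_n(\A_E)$, the following are equivalent.
\begin{enumerate}[(i)]
\item The $L$-packet of $\Pi$ has a globally distinguished member.
\item Some cuspidal $\tP$ containing $\Pi$ has $1\in X_{E/F}(\tP)$.
\item Some cuspidal $\tP$ containing $\Pi$ satisfies $\tP^\sigma\cong\tP^\vee\otimes\lambda$ for a Gr\"ossencharacter $\lambda$ with $\lambda^\sigma=\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Twisting $\tP$ by $\eta$ twists its Asai $L$-function by $\eta|_F$, which can be any Gr\"ossencharacter of $F$. By \eqref{dichotomy}, both (ii) and (iii) therefore say that $X_{E/F}(\tP)$ is non-empty for some $\tP$. For $\phi\in\tP$ and $a\in C=\A_F^\times/F^\times$, put
$$\Phi(a)=\int_{\SL_n(F)\backslash\SL_n(\A_F)}\phi(h\,{\rm diag}(a,1,\dots,1))\,dh.$$
Condition (i) says that some such $\Phi$ is nonzero. The function $\Phi$ transforms by a character under $C^n$, and $C/C^n$ is compact. Its Fourier coefficients are the twisted $\GL_n(\A_F)$-periods of $\phi$, so the result follows from (A1). This is the argument of \cite[\S3]{AP06}.
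\end{proof}

The group $\A_E^\times$ acts transitively on the $L$-packet of $\Pi$, through conjugation by the matrices ${\rm diag}(a,1,\dots,1)$. The stabilizer $G_v\subset E_v^\times$ of $\Pi_v$ is the annihilator of the finite group $Z_v$; see \cite{LL79,HS12}. If $\tP_v$ is unramified, so is every element of $Z_v$. Hence the stabilizer
$$G_\Pi=\A_E^\times\cap\prod_vG_v$$
of $\Pi$ is an open subgroup of $\A_E^\times$.

Let $U$ be the group of upper triangular unipotent matrices. Fix a non-degenerate character $\psi$ of $U(\A_E)$ which is trivial on $U(E)U(\A_F)$. By the uniqueness of Whittaker models for $\GL_n$, exactly one member $\Pi_\psi$ of the packet is $\psi_v$-generic at all places.

\begin{prop}\label{orbits}
\begin{enumerate}[(i)]
\item The automorphic members of the packet form the orbit $E^\times\cdot\Pi_\psi$.
\item If every $\tP_v$ is distinguished by $\SL_n(F_v)$, the locally distinguished members form the orbit $\A_F^\times\cdot\Pi_\psi$.
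\item If there are globally distinguished members, they form the orbit $F^\times\cdot\Pi_\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Each of the three sets is non-empty and stable under the group in question. So it suffices to show that it is contained in the orbit. Let $T$ be the diagonal torus of $\GL_n$.

A cuspidal representation of $\SL_n(\A_E)$ is generic for a non-degenerate character trivial on $U(E)$, and $T(E)$ permutes these characters transitively. This proves (i). A globally distinguished one is generic for a non-degenerate character trivial on $U(E)U(\A_F)$ \cite[Theorem 1.2]{AM23}, and $T(F)$ permutes these transitively. This proves (iii).

Part (ii) is local. At a finite non-split place, a distinguished member of a generic packet is generic for a non-degenerate character trivial on $U(F_v)$ \cite[\S4]{AP18}, and we use $T(F_v)$. At an archimedean non-split place the packet is a singleton. At a split place, $\pi_1\otimes\pi_2$ is distinguished if and only if $\pi_2\cong\pi_1^\vee$. These members form one $F_v^\times$-orbit. It contains the $\psi_v$-generic member, because the two components of $\psi_v$ are inverse to each other.
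\end{proof}

\section{Galois extensions with small decomposition groups}

Our examples use the following precise form of Shafarevich's theorem \cite[Theorem 9.6.7]{NSW}.

\vspace{2mm}

\emph{Let $L_0/F$ be a finite Galois extension of number fields, and $P$ a finite $p$-group with an action of $\Gal(L_0/F)$. There is a Galois extension $L_1/F$ containing $L_0$, with group $P\rtimes\Gal(L_0/F)$, which has two properties.}
\begin{enumerate}
\item[(S1)] \emph{The places which are archimedean or ramified in $L_0/F$ split completely in $L_1/L_0$.}
\item[(S2)] \emph{The places which ramify in $L_1/L_0$ split completely in $L_0/F$, and have cyclic decomposition groups in $L_1/F$.}
\end{enumerate}

The theorem is stated in \cite{NSW} for a cofinal family of finite quotients of free pro-$p$ operator groups. Every $P$ is a quotient of one of these, and both properties pass to subextensions.

\begin{lem}\label{realize}
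Let $\Gamma'$ be obtained from $\Gal(E/F)$ by successive split extensions with finite nilpotent kernels. Let $\Gamma$ be a quotient of $\Gamma'$ through which $\Gamma'\to\Gal(E/F)$ factors. Then $\Gamma\to\Gal(E/F)$ is realized by a Galois extension $L/F$ containing $E$ such that:
\begin{enumerate}[(i)]
\item all decomposition groups are cyclic;
\item a place of $F$ which does not split in $E$ either is finite and unramified in $L$, or has a decomposition group of order $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties pass to subextensions containing $E$, so we may take $\Gamma=\Gamma'$. A nilpotent group is the product of its Sylow subgroups, so we may assume that each kernel is a $p$-group. Both properties hold for $E/F$. Suppose that they hold for $L_0/F$, and take $L_1$ as above. At archimedean places and at places ramified in $L_0$, the decomposition group does not change. Any other place either stays unramified, or splits in $E$ and has a cyclic decomposition group. So both properties hold for $L_1/F$.
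\end{proof}

\section{Distinguished $L$-packets for the pair $(\SL_2(E),\SL_2(F))$}\label{sl2}

In this section we prove Theorem \ref{thmA} and Corollary \ref{corA}. By Ramakrishnan's theorem \cite[Theorem 4.1.2]{Ram00}, two cuspidal representations of $\GL_2(\A_E)$ which are twists of each other at almost all places are twists of each other by a Gr\"ossencharacter.

Let $\pi$ be a local or global representation of $\GL_2$ over $E$ with central character $\omega_\pi$, so that $\pi\cong\pi^\vee\otimes\omega_\pi$. If $\pi^\sigma\cong\pi\otimes\lambda$, then $\omega_\pi^\sigma=\omega_\pi\lambda^2$. Hence $\lambda\omega_\pi$ is $\sigma$-invariant exactly when $\lambda\lambda^\sigma=1$. By Proposition \ref{packet} and Ramakrishnan's theorem, the packet defined by a cuspidal $\pi$ has a globally distinguished member if and only if
\begin{equation}\label{star}
\pi^\sigma\cong\pi\otimes\lambda\quad\text{for a character $\lambda$ with }\lambda\lambda^\sigma=1.
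\end{equation}

Locally, a representation of $\GL_n(E_v)$ is distinguished by $\SL_n(F_v)$ if and only if a twist of it is distinguished by $\GL_n(F_v)$, because $F_v^\times/F_v^{\times n}$ is finite. At a finite non-split place, the classification of distinguished representations \cite{Fli91,Kab04,Mat11} thus gives the following criteria for distinction by $\SL_2(F_v)$.
\begin{enumerate}
\item[(L1)] A supercuspidal representation is distinguished if and only if \eqref{star} holds.
\item[(L2)] An irreducible principal series $\Ps(\chi_1,\chi_2)$ is distinguished if and only if $\chi_1/\chi_2$ is $\sigma$-invariant or trivial on $F_v^\times$.
\end{enumerate}

Here and in the next two sections, $M/F$ denotes a biquadratic extension containing $E$. We write $\Gal(M/F)=\{1,\delta,\gamma,\gamma'\}$, where $\delta,\gamma,\gamma'$ have fixed fields $E,K,K'$. For closely related criteria for dihedral representations, see \cite{AP06,Mat06}.

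\begin{lem}\label{dihedral}
Let $M/F$ be a biquadratic extension of number fields or of $p$-adic fields. Let $\mu$ be a character of $M$ with $\theta=\mu/\mu^\delta\neq1$, and let $\pi=\AI_M^E(\mu)$.
\begin{enumerate}[(i)]
\item There is a character $\lambda$ of $E$ with $\mu^\gamma=\mu\lambda_M$ if and only if $\theta^\gamma=\theta$. Any such $\lambda$ satisfies
$$\lambda|_F\in\{1,\omega_{K/F}\},\qquad \theta|_{K'}=(\lambda|_F)_{K'}.$$
\item The representation $\pi$ satisfies \eqref{star} if and only if $\theta|_K=1$ or $\theta|_{K'}=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The character $\mu^\gamma/\mu$ is $\delta$-invariant if and only if $\theta^\gamma=\theta$. Restricting $\lambda_M=\mu^\gamma/\mu$ to $K$ gives $(\lambda|_F)_K=1$. Restricting it to $K'$, on which $\gamma$ and $\delta$ agree, gives $(\lambda|_F)_{K'}=\theta^{-1}|_{K'}$. As $\lambda|_F$ is quadratic, this proves (i).

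The relation $\pi^\sigma\cong\pi\otimes\lambda$ means that $\mu\lambda_M$ is $\mu^\gamma$ or $\mu^{\gamma'}$. Suppose that \eqref{star} holds. By symmetry we may assume $\mu\lambda_M=\mu^\gamma$. Since $\lambda\lambda^\sigma=(\lambda|_F)_E$, the character $\lambda|_F$ lies in $\{1,\omega\}$ as well as in $\{1,\omega_{K/F}\}$. So it is trivial, and $\theta|_{K'}=1$.

Conversely, suppose that $\theta|_{K'}=1$. Then $\theta^{\gamma'}=\theta^{-1}=\theta^\delta$, so $\theta^\gamma=\theta$. Take $\lambda$ as in (i). Then $\lambda|_F$ lies in $\{1,\omega_{K/F}\}$ and in $\{1,\omega_{K'/F}\}$. So it is trivial, and \eqref{star} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
First let $\pi=\AI_M^E(\mu)$ be attached to $(K,\xi)$, so that $\theta=\xi_M$. Then
\begin{equation}\label{restr}
\theta|_K=\xi^2,\qquad \theta|_{K'}=\omega\circ N_{K'/F}=\omega_{M/K'}\neq1.
\end{equation}
In particular $\pi$ is cuspidal. By Lemma \ref{dihedral}(ii), its packet has a globally distinguished member if and only if $\xi^2=1$.

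Next let $\Pi$ be locally distinguished, let $\pi$ be a cuspidal representation of $\GL_2(\A_E)$ containing it, and suppose that \eqref{star} fails. A representation distinguished by $\GL_2(F_v)$ is conjugate self-dual, so $\pi_v^\sigma$ is a twist of $\pi_v$ at every finite place. Ramakrishnan's theorem gives $\pi^\sigma\cong\pi\otimes\lambda$ for some $\lambda$.

Put $\varepsilon=\lambda|_F$. From $\lambda^2=\omega_\pi^\sigma/\omega_\pi$ we get $\varepsilon^2=1$. Applying $\sigma$ twice shows that $\varepsilon_E=\lambda\lambda^\sigma$ is a self-twist of $\pi$, and it is nontrivial because \eqref{star} fails. Hence $\varepsilon=\omega_{K/F}$ for a quadratic field $K\ne E$, and $\pi=\AI_M^E(\mu)$ with $M=KE$.

The equality $\mu\lambda_M=\mu^{\gamma'}$ would force $\varepsilon\in\{1,\omega_{K'/F}\}$ by Lemma \ref{dihedral}(i). So $\mu\lambda_M=\mu^\gamma$. Thus $\theta$ is $\gamma$-invariant, say $\theta=\xi_M$ for a Gr\"ossencharacter $\xi$ of $K$. Now
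$$(\xi|_F)_E=\theta|_E=1,\qquad(\xi|_F)_{K'}=\theta|_{K'}=\varepsilon_{K'}\neq1.$$
Therefore $\xi|_F=\omega$, and the packet is attached to $(K,\xi)$. We have $\xi^2\neq1$ by the first paragraph. This proves the first assertion.

For the second, let $\pi$ be attached to $(K,\xi)$. By Proposition \ref{orbits}, it is enough to decide at which places $\pi_v$ is distinguished by $\SL_2(F_v)$.

{\bf Case 1:} $v$ splits in $E$. By Lemma \ref{dihedral}(i), $\pi^\sigma$ is a twist of $\pi$, hence of $\pi^\vee$. So $\pi_v$ is distinguished.

{\bf Case 2:} $v$ splits in $K$ but not in $E$. Write $\xi_v=(\xi_1,\xi_2)$. Then $\pi_v$ is a twist of $\Ps(\xi_1\circ N_{E_v/F_v},1)$, hence of a representation $\Ps(\eta,\eta^{-\sigma})$. It is distinguished. For finite $v$ this is (L2). For real $v$ an invariant form is obtained by meromorphic continuation of the integral over the open orbit in $\mathbb{P}^1(\C)$ \cite{CD94}.

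{\bf Case 3:} $K_v\cong E_v$ is a field. Then $\pi_v$ is a twist of $\Ps(\xi_v,1)$. We have $\xi_v|_{F_v}=\omega_v\neq1$, and so $\xi_v^\sigma=\xi_v^{-1}$. For finite $v$, (L2) shows that $\pi_v$ is distinguished if and only if $\xi_v^2=1$. For real $v$, the element $-1\in\SL_2(\R)$ acts by $\xi_v(-1)=-1$, so $\pi_v$ is not distinguished. In that case also $\xi_v^2\neq1$, since $\C^\times$ is connected.

{\bf Case 4:} $M_v$ is a field. By \eqref{restr}, $\theta_v$ is nontrivial on $K_v'^\times$, so $\pi_v$ is supercuspidal. By (L1) and Lemma \ref{dihedral}(ii), it is distinguished if and only if $\xi_v^2=1$.
\end{proof}

The exceptions are easy to produce. Write $E=F(\sqrt d)$.

\begin{lem}\label{exist2}
Let $d'\in N_{E/F}(E^\times)$ lie outside $F^{\times2}\cup dF^{\times2}$, and let $K=F(\sqrt{d'})$. Then there is a pair $(K,\xi)$ with $\xi^2\neq1$, and with $\xi_v^2=1$ at all places which do not split in $K$.
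\end{lem}

\begin{proof}
The quaternion algebra $(d,d')$ is split, so $d=N_{K/F}(a)$ for some $a\in K^\times$. By the projection formula for the Hilbert symbol, the quadratic character $\xi_0$ of $K(\sqrt a)/K$ satisfies $\xi_0|_F=\omega$.

Apply Lemma \ref{realize} to $K/F$ and the group $\Z/3\rtimes\Z/2=S_3$, and let $\eta$ be a resulting cubic character of $K$. The transfer from $S_3$ to $\Z/3$ is trivial, so $\eta|_F=1$. If $v$ does not split in $K$, its decomposition group is cyclic and not contained in $\Z/3$. It therefore has order $2$, and $\eta_v=1$. Take $\xi=\xi_0\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Let $J$ be the image of the norm group of $E_{v_0}$ in $F_{v_0}^\times/F_{v_0}^{\times2}$. We claim that (i) fails if and only if $J\not\subset\{1,d\}$.

Suppose that a counterexample, attached to $(F(\sqrt{d'}),\xi)$, is square integrable at $v_0$. Then we are in Case 4 above, and $\xi_{v_0}^2=1$. So $\xi_{v_0}$ is a Hilbert symbol $(\,\cdot\,,a)$, and $\xi_{v_0}|_{F_{v_0}}=\omega_{v_0}$ says that the norm of $a$ is $d$ modulo squares. Hence $(d,d')_{v_0}=1$, and $d'$ is a class in $J$ other than $1$ and $d$.

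Conversely, any such class contains a global norm $d'$, since $E$ is dense in $E_{v_0}$. Lemma \ref{exist2} and Theorem \ref{thmA} then give a counterexample which is supercuspidal at $v_0$. This proves the claim.

In residue characteristic $2$, the group $J$ has order at least $4$. In odd residue characteristic it has order $2$. As $-d$ is a norm, $J=\{1,d\}$ then holds exactly when $\omega_{v_0}(-1)=1$.
\end{proof}

\section{Poles of twisted Asai $L$-functions}

The set $X_{E/F}(\pi)$ need not be a group. In this section we bound the groups of quadratic characters contained in it.

\begin{lem}\label{factor}
Let $M/F$ be biquadratic as in Section \ref{sl2}. Let $\tau$ be a cuspidal representation of $\GL_r(\A_M)$, and $\pi=\AI_M^E(\tau)$. For every Gr\"ossencharacter $\chi$ of $F$,
$$L^S(s,\pi,\As_{E/F}\otimes\chi)=L^S(s,\tau,\As_{M/K}\otimes\chi_K)\,L^S(s,\tau,\As_{M/K'}\otimes\chi_{K'}).$$
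\end{lem}

\begin{proof}
This is an identity between representations of the $L$-group $\GL_r(\C)^4\rtimes\Gal(M/F)$. Let $W_g$, for $g\in\Gal(M/F)$, be the standard representations of the four factors. The left side is attached to
$$(W_1\oplus W_\delta)\otimes(W_\gamma\oplus W_{\gamma'})
=\big(W_1\otimes W_\gamma\oplus W_\delta\otimes W_{\gamma'}\big)\oplus
\big(W_1\otimes W_{\gamma'}\oplus W_\delta\otimes W_\gamma\big),$$
on which the Galois group acts by translating the indices. The stabilizer of $W_1\otimes W_\gamma$ is $\{1,\gamma\}$, and $\gamma$ interchanges the two factors. So the first bracket is induced from $\As_{M/K}$. In the same way the second is induced from $\As_{M/K'}$.
\end{proof}

\begin{lem}\label{descent}
Let $\pi$ be a cuspidal representation of $\GL_n(\A_E)$, and $Y$ a group contained in $X_{E/F}(\pi)$. Suppose that $Y$ contains $\omega_{K/F}$ for a quadratic field $K$. Then $K\neq E$, and $\pi=\AI_M^E(\tau)$ for a cuspidal representation $\tau$ of $\GL_{n/2}(\A_M)$, where $M=KE$. Moreover, $\chi_K\in X_{M/K}(\tau)$ for every $\chi\in Y$.
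\end{lem}

\begin{proof}
Since $1\in Y$, \eqref{dichotomy} shows that $\omega\notin Y$, so $K\neq E$. It also shows that $\pi^\sigma\cong\pi^\vee\cong\pi^\sigma\otimes\omega_{M/E}$. Hence $\pi$ is induced from $M$.

Let $\chi\in Y$. One of the two factors in Lemma \ref{factor} has a pole at $s=1$. Suppose that the second does. That factor is unchanged when $\chi$ is replaced by $\chi\omega_{K'/F}$, and the first factor never vanishes at $s=1$. Therefore
$$\chi\omega_{K/F}\,\omega=\chi\omega_{K'/F}\in X_{E/F}(\pi).$$
But $\chi\omega_{K/F}$ lies in the group $Y$, which contradicts \eqref{dichotomy}. So the first factor has the pole.
\end{proof}

\begin{prop}\label{bound}
Let $\pi$ be a cuspidal representation of $\GL_n(\A_E)$. The order of a finite group $Y$ of quadratic characters contained in $X_{E/F}(\pi)$ divides $n$.
\end{prop}

\begin{proof}
We use induction on $|Y|$, for all quadratic extensions at once. If $Y\neq1$, apply Lemma \ref{descent} to a nontrivial element of $Y$. The group $\{\chi_K\mid\chi\in Y\}$ has order $|Y|/2$ and is contained in $X_{M/K}(\tau)$. So $|Y|/2$ divides $n/2$.
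\end{proof}

\section{The local-global obstruction for the pair $(\SL_n(E),\SL_n(F))$}

We now prove the first two parts of Theorem \ref{thmB}, in the following more explicit form.

\begin{theorem}\label{obstruction}
Let $\Pi$ be a globally distinguished cuspidal representation of $\SL_n(\A_E)$.
\begin{enumerate}[(i)]
\item The locally distinguished members of its packet are the $a\cdot\Pi$ with $a\in\A_F^\times$. Such a member is automorphic if and only if $\beta(a)=1$ for all $\beta\in Z_\Pi$. It is globally distinguished if and only if $\chi(a)=1$ for all $\chi\in R_\Pi$.
\item Sending $a\cdot\Pi$ to the character $\chi\mapsto\chi(a)$ gives a bijection from the $F^\times$-orbits of locally distinguished automorphic members to the characters of $\B(\Pi)$.
\item The map $\chi\mapsto\chi_E$ embeds $R_\Pi$ in $Z_\Pi$.
\item The group $\B(\Pi)$ is killed by $2$, and its order divides $n$. It is trivial if $n=2$.
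\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{orbits}, the locally distinguished, automorphic and globally distinguished members are the orbits of $\Pi$ under $\A_F^\times$, $E^\times$ and $F^\times$ respectively. As $G_\Pi$ is open, the groups
$$\A_E^\times/E^\times G_\Pi\qquad\text{and}\qquad \A_F^\times/F^\times(\A_F^\times\cap G_\Pi)$$
are finite. The character group of the first is $Z_\Pi$. A character of $F_v^\times$ is trivial on $F_v^\times\cap G_v$ if and only if it extends to a character of $E_v^\times/G_v$, that is, to an element of $Z_v$. So the character group of the second is $R_\Pi$. This proves (i). The orbits in (ii) are parametrized by the kernel of the map from the second group to the first. That kernel is dual to the cokernel of $Z_\Pi\to R_\Pi$, which proves (ii).

By Proposition \ref{packet}, we may choose $\tP$ with $1\in X_{E/F}(\tP)$. Then $\tP^\sigma\cong\tP^\vee$, so every $Z_v$ is stable under $\sigma$. Let $\chi\in R_\Pi$, and extend each $\chi_v$ to some $\beta_v\in Z_v$. Then $(\chi_E)_v=\beta_v\beta_v^\sigma$ lies in $Z_v$, so $\chi_E\in Z_\Pi$. Since $\chi_E|_F=\chi^2$, the group $\B(\Pi)$ is killed by $2$.

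At unramified places we have
\begin{equation}\label{selftwist}
\As(\tP_v)\otimes\chi_v\cong\As(\tP_v\otimes\beta_v)\cong\As(\tP_v).
\end{equation}
Thus $L^S(s,\tP,\As\otimes\chi)=L^S(s,\tP,\As)$, and $R_\Pi\subset X_{E/F}(\tP)$. By \eqref{dichotomy}, $\omega\notin R_\Pi$, and (iii) follows.

The group $\B(\Pi)$ is a quotient of $R_\Pi/R_\Pi^2$, which has the same order as the $2$-torsion subgroup of $R_\Pi$. By Proposition \ref{bound}, this order divides $n$.

The assertion for $n=2$ is \cite[Theorem 1.2]{AP13}. Here is a short proof which does not need the fibers of the Asai lift. Let $1\neq\chi\in R_\Pi$. Self-twists on $\GL_2$ are quadratic, so $\chi=\omega_{K/F}$ for some $K$. By Lemma \ref{descent}, $\tP=\AI_M^E(\mu)$ with $\mu|_K=1$. Put $\mu'=\mu|_{K'}$ and $\theta=\mu/\mu^\delta$. By the proof of Lemma \ref{factor},
$$\As(\tP)=1\oplus\chi\oplus\Ind_{K'}^F\mu'.$$
By \eqref{selftwist}, $\Ind_{K'}^F\mu'$ is invariant under twisting by $\chi$. As $\chi_{K'}=\omega_{M/K'}\neq1$, this forces $\mu'^\delta=\mu'\omega_{M/K'}$. Thus $\theta|_K=1$ and $\theta|_{K'}=\omega_{M/K'}$. It follows that $\theta^\gamma=\theta^{\gamma'}=\theta^{-1}$, so $\theta^\delta=\theta$, and $\theta=\beta_M$ for a Gr\"ossencharacter $\beta$ of $E$. From $\mu=\mu^\delta\beta_M$ we get $\beta\in Z_\Pi$. Finally $(\beta|_F)_K=1$ and $(\beta|_F)_{K'}\neq1$, so $\beta|_F=\chi$.
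\end{proof}

\section{Examples}

In this section we prove Theorem \ref{thmB}(iii). Fix $k,m\geq1$ with $n=2^km>2$.

\begin{theorem}\label{examples}
For every quadratic extension $E/F$ there is a globally distinguished cuspidal representation $\Pi$ of $\SL_n(\A_E)$ such that $R_\Pi\cong(\Z/2)^k$, and every element of $Z_\Pi$ is trivial on $\A_F^\times$.
\end{theorem}

We first construct a finite group. Let $V$ be the field with $2^k$ elements, $\Tr:V\to\F_2$ the trace, and $e(x)=(-1)^{\Tr(x)}$. Let $b=1$ if $k$ is odd, and let $b\in V^\times$ be a non-cube if $k$ is even. Put $\ell(x)=\Tr(bx)$. When $k$ is odd, cubing is a bijection of $V$ and $\Tr(1)=1$. So in both cases
\begin{equation}\label{choice}
u^3=b\ \Longrightarrow\ \ell(u)=1.
\end{equation}

For $u\in V$, let $Q_u$ be the set of functions $f:V\to\{\pm1,\pm i\}$ satisfying
$$f(x+y)f(0)=f(x)f(y)\,e(u^2xy)\qquad(x,y\in V).$$
This set is non-empty. Indeed, the symmetric bilinear form $\Tr(u^2xy)$ is a sum of forms $l(x)l(y)$ with $l$ linear. For one such form, the function which is $1$ on $\ker l$ and $i$ elsewhere solves the corresponding equation, and we multiply these solutions.

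The group $Q_0$ consists of the functions $\zeta e(ax)$ with $\zeta^4=1$ and $a\in V$. We have $Q_uQ_{u'}=Q_{u+u'}$, and each $Q_u$ is stable under translations and complex conjugation. Taking $y=u$ and $y=x$ in the defining equation, we find for $f\in Q_u$ that
\begin{equation}\label{squares}
f(x)\overline{f(x+u)}=\zeta\,e(u^3x),\qquad f(x)f(x+u)=\zeta'\,e(ux+u^3x),
\end{equation}
where $\zeta$ and $\zeta'$ do not depend on $x$.

Let $H=\{\pm1\}^m\rtimes\Z/m\subset\GL_m(\R)$ be the group of signed cyclic permutation matrices. It acts irreducibly on $\C^m$. Let $W=\bigoplus_{x\in V}W_x$ be the space of functions $\varphi:V\to\C^m$, where $W_x$ consists of the functions supported at $x$. It has dimension $n$. For $f\in Q_u$ and $h=(h_0,h_1)\in H\times H$, define operators on $W$ by
$$(T_{f,u}\varphi)(x)=f(x)\varphi(x+u),\qquad (D_h\varphi)(x)=h_{\ell(x)}\varphi(x),\qquad (c\varphi)(x)=\overline{\varphi(x)}.$$
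The $T_{f,u}$ form a finite $2$-group $N_0$, which contains $Q_0$. Conjugation by $T_{f,u}$ fixes $D_h$ if $\ell(u)=0$, and interchanges $h_0$ and $h_1$ otherwise. So the products $D_hT_{f,u}$ form a group $N$ of unitary operators. Let $\rho$ be its representation on $W$.

The antilinear involution $c$ normalizes $N_0$ and commutes with every $D_h$. Put
$$\Gamma=N\rtimes\langle c\rangle.$$
Let ${\rm pr}:\Gamma\to V$ be the surjective homomorphism which sends $D_hT_{f,u}$ to $u$, and $c$ to $0$.

\begin{lem}\label{irred}
The representation $\rho$ is irreducible. It is induced from a character of a subgroup $N_2$, where $N_2\lhd N_1\lhd N$ with abelian quotients and $N_1=N\cap\ker{\rm pr}$.
\end{lem}

\begin{proof}
The group $N$ permutes the $n$ coordinate lines of $W$ transitively. Its diagonal subgroup acts on them by distinct characters: $Q_0$ separates the blocks $W_x$, and the diagonal part of $H\times H$ separates the lines in a block. So $\rho$ is irreducible, and is induced from the stabilizer $N_2$ of a coordinate line in $W_0$. This stabilizer is the kernel of the map $N_1\to\Z/m$ given by the permutation of the lines in $W_0$.
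\end{proof}

The next lemma will provide local self-twists at inert places. The one after it will show that they cannot come from global self-twists.

\begin{lem}\label{local}
If $g\in\Gamma\setminus N$ and ${\rm pr}(g)\neq0$, then $\rho(g^2)$ and $-\rho(g^2)$ are conjugate in $\GL(W)$.
\end{lem}

\begin{proof}
Write $g=D_hT_{f,u}c$ with $u\neq0$. By \eqref{squares}, $g^2$ acts on $W_x$ by the matrix
$$B_x=\zeta\,e(u^3x)\,h_{\ell(x)}h_{\ell(x+u)}.$$
It suffices to find $t\in V$ such that $B_{x+t}$ is conjugate to $-B_x$ for all $x$.

If $\ell(u)=1$, any $t$ with $e(u^3t)=-1$ will do, because $h_0h_1$ and $h_1h_0$ are conjugate. If $\ell(u)=0$, then $u^3\neq b$ by \eqref{choice}. The linear forms $\ell$ and $x\mapsto\Tr(u^3x)$ are then nonzero and distinct, hence independent over $\F_2$. Choose $t$ with $\ell(t)=0$ and $e(u^3t)=-1$. Then $B_{x+t}=-B_x$.
\end{proof}

\begin{lem}\label{global}
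Let $\beta$ be a character of $N$ with $\rho\otimes\beta\cong\rho$.
\begin{enumerate}[(i)]
\item The composite $\nu$ of $\beta$ with the transfer $\Gamma\to N^{\rm ab}$ is trivial.
\item If $\beta^2=1$, then $\beta$ factors through ${\rm pr}$.
\end{enumerate}
\end{lem}

\begin{proof}
The blocks $W_x$ are irreducible under $Q_0\times H\times H$. So $W_0\otimes\beta\cong W_t$ for some $t\in V$, and therefore
\begin{equation}\label{betaQ}
\beta(f)=f(t)/f(0)\qquad(f\in Q_0).
\end{equation}
Suppose that $m\geq2$. The first copy of $H$ does not act by scalars on $W_0\otimes\beta$, so $\ell(t)=0$. The second copy then acts trivially on both $W_0$ and $W_t$, so $\beta$ is trivial on it. The two copies are conjugate in $N$, so $\beta(D_h)=1$ for all $h$. If instead $m=1$, then every $D_h$ lies in $Q_0$, and $D_h^2=1$.

For $g\in\Gamma\setminus N$ we have $\nu(g)=\beta(g^2)$. Hence $\nu(c)=1$, and $\nu(D_h)=\nu(D_hc)=\beta(D_h^2)=1$. By \eqref{squares} and \eqref{betaQ},
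$$\nu(T_{f,u})=\nu(T_{f,u}c)=e(u^3t).$$
To prove (i) we must show that $\Tr(u^3t)=0$ for all $u$. If $k=1$, then $m\geq2$ because $n>2$, and $\ell(t)=0$ gives $t=0$.

Let $k\geq2$. Since $\nu$ is a character, the function $u\mapsto\Tr(u^3t)$ is additive. This means that for all $u,y\in V$,
$$0=\Tr\big(t(u^2y+uy^2)\big)=\Tr\big((t^2u^4+tu)y^2\big).$$
So $t^2u^4=tu$ for all $u$. If $t\neq0$, then $tu^3=1$ for all $u\neq0$, which forces $t=1$ and $k=2$. In that case $\Tr(1)=0$, so again $\Tr(u^3t)=0$ for all $u$. This proves (i).

Suppose that $\beta^2=1$. By \eqref{squares}, \eqref{betaQ} and what we have just shown,
$$1=\beta(T_{f,u}^2)=e(ut+u^3t)=e(ut)$$
for all $u$. So $t=0$. Then $\beta$ is trivial on $Q_0$ and on all the $D_h$, and these generate $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
The group $\Gamma$ is a quotient of
$$\{\pm1\}^{2m}\rtimes\big((\Z/m)^2\rtimes(N_0\rtimes\langle c\rangle)\big).$$
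So there is an extension $L$ as in Lemma \ref{realize} with $\Gal(L/F)=\Gamma$ and $\Gal(L/E)=N$. By Lemma \ref{irred} and repeated cyclic automorphic induction, $\rho$ corresponds to a cuspidal representation $\tP$ of $\GL_n(\A_E)$.

Since $\rho(cgc^{-1})=\overline{\rho(g)}$ and $c^2=1$, the Asai representation of $\rho$ can be realized on $n\times n$ matrices $X$. An element $g\in N$ acts by $X\mapsto\rho(g)X\,{}^t\overline{\rho(g)}$, and $c$ acts by $X\mapsto{}^tX$. The identity matrix is fixed. So the Artin $L$-function $L^S(s,\tP,\As)$ has a pole at $s=1$. By Proposition \ref{packet}, the packet of $\tP$ has a globally distinguished member $\Pi$.

The group $Z_\Pi$ consists of the characters $\beta$ of $N$ with $\rho\otimes\beta\cong\rho$. Restriction of id\`ele class characters corresponds to the transfer. So Lemma \ref{global}(i) says that $Z_\Pi$ restricts trivially to $\A_F^\times$, and $\B(\Pi)=R_\Pi$. By Theorem \ref{obstruction}, this group is killed by $2$ and embeds in $Z_\Pi$. By Lemma \ref{global}(ii), its order is at most $2^k$.

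It remains to show that each of the $2^k$ characters $\chi$ of $\Gamma$ which factor through ${\rm pr}$ lies in $R_\Pi$. Let $v$ be a place of $F$. By Lemma \ref{realize}(ii), one of the following cases applies.

{\bf Case 1:} $v$ splits in $E$. As $\rho$ is induced from $N_1$, the character $\chi_E$ is a self-twist of $\tP$. So the character $(\chi_v,1)$ of $E_v^\times=F_v^\times\times F_v^\times$ lies in $Z_v$, and it extends $\chi_v$.

{\bf Case 2:} $v$ does not split in $E$, and its decomposition group is $\{1,g\}$. Then $g\notin N$ and $\rho(g^2)=1$. Lemma \ref{local} forces ${\rm pr}(g)=0$, so $\chi_v=1$.

{\bf Case 3:} $v$ is finite, inert in $E$ and unramified in $L$. Let $g\in\Gamma\setminus N$ be a Frobenius element. If $\chi(g)=1$, then $\chi_v=1$. Otherwise ${\rm pr}(g)\neq0$, and by Lemma \ref{local} the Satake parameter $\rho(g^2)$ of $\tP_v$ is conjugate to its negative. So the unramified quadratic character of $E_v^\times$ lies in $Z_v$. Its restriction to $F_v^\times$ is the unramified quadratic character, which is $\chi_v$.
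\end{proof}

\noindent{\bf Remark:} By Chebotarev's theorem, infinitely many places $v$ in Case 3 have ${\rm pr}(g)\neq0$. Choose one, and let $\varpi$ be a uniformizer of $F_v$. Conjugate $\Pi_v$ by ${\rm diag}(\varpi,1,\dots,1)$, and leave the other components of $\Pi$ unchanged. By Theorem \ref{obstruction}(i), the new representation is cuspidal and locally distinguished, but the period vanishes on every copy of it. Thus a change at a single unramified place is enough to break the principle.

\section{The residual spectrum}\label{residual}

The square integrable automorphic representations of $\GL_n(\A_E)$ are the Speh representations $\Sp(d,\tau)$, where $n=dr$ and $\tau$ is a cuspidal representation of $\GL_r(\A_E)$. Periods on the corresponding packets of $\SL_n(\A_E)$ are studied in \cite{AM23}. By \cite{Yam15,AM23}, the packets with a globally distinguished member are those defined by some $\Sp(d,\tau)$ with $\tau$ distinguished by $\GL_r(\A_F)$. The local-global principle inside them is proved in \cite[Theorem 1.3]{AM23} when $r$ is odd and $E/F$ splits at infinity. We write $\B(\tau)$ for the group attached to the cuspidal packet of $\SL_r(\A_E)$ defined by $\tau$.

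\begin{theorem}
Let $\tau$ be distinguished by $\GL_r(\A_F)$. In the packet defined by $\Sp(d,\tau)$, the locally distinguished square integrable automorphic members fall into $|\B(\tau)|$ classes under $\GL_n(F)$. Exactly one of these classes is globally distinguished. Consequently, for given $E/F$, $d$ and $r$, the local-global principle holds in all such packets if and only if $r$ is odd or $r=2$.
\end{theorem}

\begin{proof}
We replace non-degenerate characters of $U$ by characters of type $(r,\dots,r)$. These are non-degenerate on each of $d$ diagonal blocks of size $r$, and trivial on the remaining simple root subgroups. We use the following facts from \cite{AM23}; the last two are contained in its Theorems 1.1 and 1.2.
\begin{enumerate}[(i)]
\item For each local character of this type, exactly one member of the local packet has a model.
\item Every square integrable automorphic member has a model for a character of this type which is trivial on $U(E)$.
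\item At a finite non-split place, a distinguished member has a model for such a character which is trivial on $U(F_v)$.
\item A globally distinguished member has a model for such a character which is trivial on $U(E)U(\A_F)$.
\end{enumerate}
The sets of characters in (ii), (iii) and (iv) are permuted transitively by $T(E)$, $T(F_v)$ and $T(F)$. Split places and archimedean non-split places are treated as in Proposition \ref{orbits}. So if $\Pi$ is a globally distinguished member, the square integrable automorphic, locally distinguished and globally distinguished members are again its orbits under $E^\times$, $\A_F^\times$ and $F^\times$. The proof of Theorem \ref{obstruction}(i) and (ii) now applies without change.

Finally, $\Sp(d,\tau_v)\otimes\beta_v\cong\Sp(d,\tau_v\otimes\beta_v)$, and the parameter of $\Sp(d,\tau_v)$ determines that of $\tau_v$. So $\Sp(d,\tau)$ and $\tau$ have the same groups $Z_v$, and hence the same group $\B$. The last assertion follows from Theorem \ref{thmB}.
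\end{proof}

\section{Distinguished $L$-packets for the pair $(\SL_n(E),\SL_n(F))$}

In this section we prove the two parts of Theorem \ref{thmC}.

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
We first check that $Z_\Pi$ has odd order. This is clear for odd $n$, since $Z_\Pi$ is killed by $n$. Suppose that $\tP_w$ is a twist of the Steinberg representation. A self-twist of $\tP$ of prime order would be trivial at $w$. Then $\tP$ would be induced from an extension split at $w$, and $\tP_w$ could not be square integrable. So $Z_\Pi=1$ in this case.

A representation distinguished by $\GL_n(F_v)$ is conjugate self-dual \cite{Fli91,Kem15}. Hence $(\tP_v^\sigma)^\vee$ is a twist of $\tP_v$ at every place. So $\tP\mapsto(\tP^\sigma)^\vee$ is an involution on the set of twist classes of cuspidal representations containing $\Pi$. The cardinality of this set is the multiplicity of $\Pi$, which is odd. The involution thus has a fixed point, and we may assume that $\tP^\sigma\cong\tP^\vee\otimes\lambda$.

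Applying $\sigma$ again shows that $z=\lambda^\sigma/\lambda$ lies in $Z_\Pi$. As $z$ has odd order, $z=y^2$ for a power $y$ of $z$. Since $z^\sigma=z^{-1}$, also $y^\sigma=y^{-1}$. So $\lambda y$ is $\sigma$-invariant, and $\tP^\sigma\cong\tP^\vee\otimes\lambda y$. By Proposition \ref{packet}, the packet has a globally distinguished member. By Theorem \ref{obstruction}, the group $\B(\Pi)$ has odd order and is killed by $2$. It is therefore trivial, and $\Pi$ itself is globally distinguished.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
For $n=2$, apply Lemma \ref{exist2} and Theorem \ref{thmA}, taking for $d'$ a norm which has odd valuation at some place split in $E$.

Let $n\geq3$. Following \cite{Bla94}, let $N\subset\GL_n(\C)$ be the Heisenberg group generated by the cyclic shift and ${\rm diag}(1,\zeta,\dots,\zeta^{n-1})$, where $\zeta$ is a primitive $n$-th root of unity. Let $\rho$ be its representation on $\C^n$. It is irreducible, and is induced from a character of a normal subgroup with cyclic quotient. Realize $\Gamma=N\times\Gal(E/F)$ by Lemma \ref{realize}, and let $\tP$ be the cuspidal representation corresponding to $\rho$.

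Suppose that $g\in N$ has order $j$ modulo the center. Then $\rho(g)^j$ is a scalar, and the commutators with $g$ give all the $j$-th roots of unity. So the eigenvalues of $\rho(g)$ form a coset of the group of $j$-th roots of unity, with equal multiplicities. We use this to check that every $\tP_v$ is distinguished by $\SL_n(F_v)$.

At a split place, both components of $\tP_v$ are given by the restriction of $\rho$ to the same cyclic group. This restriction is a twist of its dual, so $\tP_v$ is distinguished.

At a non-split place with decomposition group of order $2$, the representation $\tP_v$ is unitarily induced from the trivial character of a Borel subgroup. Integration over the flag variety of $\GL_n(F_v)$ is a nonzero invariant form.

At any other place $\tP_v$ is unramified. After a twist, its Satake parameter consists of copies of the roots of $X^j=1$ with $j$ odd, or of $X^j=-1$ with $j$ even. It is thus a union of pairs $\{x,x^{-1}\}$ and copies of $1$. So this twist is distinguished by \cite[Theorem 5.2]{Mat11}.

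By Proposition \ref{orbits}, the packet has a locally distinguished cuspidal member $\Pi$. Suppose that it also has a globally distinguished member. By Proposition \ref{packet}, some cuspidal $\pi$ containing $\Pi$ satisfies $\pi^\sigma\cong\pi^\vee$.

The character of $\rho$ vanishes off the center of $N$. So the characters of $N$ trivial on the center lie in $Z_\Pi$, and are self-twists of $\pi$. They form a group $\langle\alpha\rangle\times\langle\beta\rangle\cong(\Z/n)^2$, and they all extend to $\Gamma$. Hence $\pi=\AI_M^E(\mu)$ for a Gr\"ossencharacter $\mu$, where now $M/E$ is the cyclic extension defined by $\alpha$, and $M/F$ is abelian.

Since $\beta$ is a self-twist, $\beta_M=\mu^\delta/\mu$ for some $\delta\in\Gal(M/E)$. Since $\pi^\sigma\cong\pi^\vee$, we have $\mu^\gamma=\mu^{-1}$ for some $\gamma\in\Gal(M/F)$. As $\gamma$ and $\delta$ commute, $\beta_M^\gamma=\beta_M^{-1}$. But $\beta_M$ comes from $F$, so it is $\gamma$-invariant. Thus $\beta_M^2=1$, whereas $\beta_M$ has order $n\geq3$.
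\end{proof}

\section{A closing remark}

Two problems are not settled here. For $n\geq3$ we do not have a list of all the exceptions to Question 1. The proof for $n=2$ starts from Ramakrishnan's theorem. Its replacement would be a description of the cuspidal representations of $\GL_n$ which are twists of each other at every place, and we know of none. Also, our arguments do not apply to the toric periods considered in \cite{AP13}, which depend on central values of $L$-functions and not on poles.

\end{document}
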